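\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Circular orderability and cyclic covers of arbitrary 3-manifolds}
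\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba and Clay proved that a compact, $\PP^2$-irreducible $3$-manifold has circularly orderable fundamental group exactly when some finite cyclic cover has left-orderable fundamental group. We prove this for every compact $3$-manifold, and for every noncompact one if deck groups contained in $\Q/\Z$ are allowed. We also show that circular orderability is always decided by the orientation cover. An irreducible nonorientable $3$-manifold turns out to have circularly orderable fundamental group unless one of its pieces is double covered by a twice-punctured hyperbolic integer homology sphere whose group is not left-orderable. There are applications to manifolds with orientation-reversing involutions and to cyclic branched covers.
\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture \cite{BGW, Ju} predicts that an irreducible rational homology $3$-sphere with infinite fundamental group has left-orderable fundamental group exactly when it carries a coorientable taut foliation, and exactly when it is not an L-space. Left-orderings of these groups are often found by lifting an action on the circle. It is therefore natural to ask which $3$-manifold groups embed in $\Homeo_+(\Sph^1)$, or equivalently, which are circularly orderable. Calegari and Dunfield showed that the group of the Weeks manifold does not embed, by passing to finite-index subgroups on which an action would lift to the line \cite{CaD}. Ba and Clay turned this idea into a characterization. As they do, we regard the trivial group as left-orderable.

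\begin{theorem}[{\cite[Theorem 1.1]{BaC}}]
\label{old}
For a compact, connected, $\PP^2$-irreducible $3$-manifold $M$, the group $\pi_1(M)$ is circularly orderable if and only if some finite cyclic cover of $M$ has left-orderable fundamental group.
\end{theorem}

They leave open the circular orderability of manifolds containing two-sided projective planes \cite[Remark 3.1]{BaC}. Their proof rests on the fact that when the first Betti number vanishes, the Euler class of a circular ordering has finite order. This is false in the presence of projective planes (Remark \ref{euler}). Nevertheless, the theorem needs no hypothesis at all. Write $M^+$ for the orientation cover of $M$, with $M^+=M$ when $M$ is orientable.

\begin{theorem}
\label{main}
Let $M$ be any connected $3$-manifold, possibly noncompact, nonorientable, reducible or with boundary. The following are equivalent:
\begin{enumerate}
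\item $\pi_1(M)$ is circularly orderable.
\item $\pi_1(M^+)$ is circularly orderable.
\item $M$ has a regular cover with left-orderable fundamental group whose deck group embeds in $\Q/\Z$.
\end{enumerate}
If $\pi_1(M)$ is finitely generated, then the cover in (3) is finite cyclic, and its degree can be chosen to divide the exponent of the torsion subgroup of $H_1(M;\Z)$.
\end{theorem}

The whole of $\Q/\Z$ is needed for noncompact manifolds, and the statement fails for $3$-orbifolds (Remark \ref{sharp}). The implication (2)$\Rightarrow$(1) is not a formal one, since circular orderability need not pass from a subgroup of index two to the whole group; consider $\Z/4\Z$ in the quaternion group. We prove it by counting the fixed points of orientation-reversing involutions in covering spaces, a way of producing homology that goes back to Hempel \cite{He2, He3}. The count shows that projective planes almost always force circular orderability.

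\begin{theorem}
\label{nonor}
Let $M$ be a compact, connected, irreducible, nonorientable $3$-manifold. Then $\pi_1(M)$ fails to be circularly orderable if and only if $M$ contains a submanifold $W$, bounded by two projective planes, such that $W^+$ is a twice-punctured hyperbolic integer homology sphere with non-left-orderable fundamental group.
\end{theorem}

Standard conjectures predict that no such $W$ exists. We have not been able to prove this; see Question \ref{zhs}.

Theorem \ref{main} returns the problem to orientable manifolds. There, Ba and Clay treat Seifert fibred manifolds and many graph manifolds, and conjecture that every graph manifold with infinite fundamental group has circularly orderable fundamental group \cite[Conjecture 6.11]{BaC}. Boyer, Gordon and Hu proved that irreducible toroidal integer homology spheres have left-orderable groups \cite[Theorem 2.4]{BGH}. We understand that they have since announced the following statement, and with it the graph manifold conjecture. We have not been able to consult that work and claim no priority for the statement. We include a short proof, based on \cite{BGH}, so that our results do not depend on the announcement.

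\begin{theorem}
\label{toroidal}
A closed, connected, orientable, irreducible $3$-manifold containing an incompressible torus has a finite cyclic cover with left-orderable fundamental group.
\end{theorem}

Together, Theorems \ref{main} and \ref{toroidal} reduce the question for all compact $3$-manifolds to the closed, orientable, hyperbolic case.

\begin{corollary}
\label{classification}
Let $M$ be a compact, connected $3$-manifold. Then $\pi_1(M)$ fails to be circularly orderable if and only if $M^+$ has a prime summand which is either
\begin{enumerate}
\item a spherical space form with noncyclic fundamental group, or
\item a hyperbolic rational homology sphere none of whose finite cyclic covers has left-orderable fundamental group.
\end{enumerate}
\end{corollary}

The fixed point count also applies to some of the hyperbolic manifolds that remain. It verifies the circular orderability version of the L-space conjecture \cite[Conjecture 3.4]{BaC} for every manifold that has nontrivial first homology and an orientation-reversing involution (Corollary \ref{circularL}). For example, the $n$-fold cyclic branched cover of the figure eight knot has circularly orderable group whenever $n$ is not a power of $2$. This was shown for $n$ divisible by $3$ in \cite[Proposition 7.4]{BaC}, and none of these groups is left-orderable \cite{DPT}.

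Section \ref{algebra} contains the group theory we need. In Section \ref{planes} we study projective planes and prove Theorem \ref{main}. Section \ref{tori} deals with tori, and proves Theorems \ref{nonor} and \ref{toroidal} and Corollary \ref{classification}. Section \ref{applications} gives the applications to involutions and branched covers, and ends with two questions.

\section{Left and circular orderability}
\label{algebra}

A \emph{left-ordering} of a group $G$ is a total order invariant under left multiplication. A \emph{circular ordering} is a left-invariant homogeneous cocycle $c:G^3\to\{0,\pm1\}$ that vanishes precisely on the triples with a repeated entry. Both kinds of ordering restrict to subgroups, and every subgroup of $\R/\Z$ is circularly orderable. We use the following standard facts; for the first two see \cite[Section 2]{BaC}.

\begin{proposition}
\label{facts}
\leavevmode
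\begin{enumerate}
\item If $K$ is a left-orderable normal subgroup of $G$, and $G/K$ is left-orderable (resp.\ circularly orderable), then so is $G$, by the lexicographic construction.
\item Finite circularly orderable groups are cyclic.
\item \cite{V} Free products of left-orderable groups are left-orderable.
\item \cite{BuH} A group is left-orderable if each of its nontrivial finitely generated subgroups has a nontrivial left-orderable quotient.
\end{enumerate}
\end{proposition}

By a \emph{character} of $G$ we mean a homomorphism $G\to\Q/\Z$, and we call it an \emph{ordering character} if its kernel is left-orderable. Condition (3) of Theorem \ref{main} says that $\pi_1(M)$ has an ordering character. By Proposition \ref{facts}(1), a group with an ordering character is circularly orderable.

\begin{proposition}
\label{local}
Let $G$ be a group.
\begin{enumerate}
\item If every finitely generated subgroup of $G$ has an ordering character, then so does $G$.
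\item If $G$ is finitely generated and has an ordering character, then it has one whose order divides the exponent of the torsion subgroup of $H_1(G;\Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a group an \emph{obstruction} if it is finitely generated, has finite abelianization, and is not left-orderable. In a group containing no obstruction, every finitely generated subgroup is left-orderable or maps onto $\Z$, so the group is left-orderable by Proposition \ref{facts}(4). Thus a homomorphism to $\R/\Z$ has left-orderable kernel if and only if it is nonzero on every obstruction in its domain.

For a finitely generated subgroup $H\le G$, let $X(H)$ be the set of elements of the compact group $\Hom(H,\R/\Z)$ that have left-orderable kernel. For each obstruction $P\le H$, restriction is a continuous map from $\Hom(H,\R/\Z)$ to the finite discrete group $\Hom(P,\R/\Z)$. Being nonzero on $P$ is therefore a closed condition, and $X(H)$ is compact. Under the hypothesis of (1), the sets $X(H)$ and their restriction maps form an inverse system of nonempty compact Hausdorff spaces. A point of the inverse limit is a homomorphism $\chi:G\to\R/\Z$ that is nonzero on every obstruction.

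Since $\Q/\Z$ is divisible, there is a homomorphism $r:\R/\Z\to\Q/\Z$ restricting to the identity on $\Q/\Z$. For every obstruction $P$ the group $\chi(P)$ is finite, so $r\circ\chi$ agrees with $\chi$ on $P$. Hence $r\circ\chi$ is an ordering character, proving (1).

For (2), note that every obstruction maps into the torsion subgroup $A$ of $H_1(G;\Z)$. Precomposing an ordering character with a projection of $H_1(G;\Z)$ onto $A$ does not change it on any obstruction, and gives a character killed by the exponent of $A$.
\end{proof}

\begin{proposition}
\label{graph}
Let $G$ be the fundamental group of a graph of groups whose edge groups have order at most two. If every vertex group has an ordering character, then so does $G$.
\end{proposition}

\begin{proof}
Choose an ordering character $\chi_v$ for each vertex group. Its kernel is torsion-free, so it sends every element of order two to $1/2$. The $\chi_v$ therefore agree on the edge groups, and they extend to a character $\chi$ of $G$ that vanishes on the stable letters. The kernel of $\chi$ acts on the Bass--Serre tree with trivial edge stabilizers, and each vertex stabilizer is conjugate in $G$ to some $\ker\chi_v$. It is thus a free product of a free group and left-orderable groups, and Proposition \ref{facts}(3) applies.
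\end{proof}

\section{Fundamental groups of $3$-manifolds and projective planes}
\label{planes}

From now on $3$-manifolds are connected, involutions are smooth, and homology has integer coefficients unless stated otherwise. By the projective plane theorem \cite{Ep} and the Poincar\'e conjecture, a compact $3$-manifold $Y$ is $\PP^2$-irreducible if and only if $\pi_2(Y)=0$. In particular, this property passes to finite covers.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 3.3]{BRW}}]
\label{BRW}
Let $Y$ be a compact $3$-manifold.
\begin{enumerate}
\item If $Y$ is $\PP^2$-irreducible and $b_1(Y)>0$, then $\pi_1(Y)$ is left-orderable.
\item Suppose no component of $\partial Y$ is a sphere or a projective plane. If $Y$ is nonorientable or $\partial Y\neq\emptyset$, then $b_1(Y)>0$.
\end{enumerate}
\end{theorem}

\subsection{Cutting along projective planes}

Call a compact $3$-manifold a \emph{block} if it is irreducible, has no boundary spheres, and each two-sided projective plane in it is boundary parallel. Thus a block with no projective plane in its boundary is $\PP^2$-irreducible.

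We recall the standard decomposition into blocks; see \cite{He1, Sw}. Given a compact $3$-manifold $M$, cap off its boundary spheres and decompose it into primes. Each summand is an $\Sph^2$-bundle over the circle or is irreducible. By Kneser--Haken finiteness, each irreducible summand contains a finite maximal family of disjoint two-sided projective planes, none parallel to another or to the boundary. Cutting along these families yields blocks.

A two-sided projective plane is $\pi_1$-injective, because its essential loop reverses the orientation of the ambient manifold. So van Kampen's theorem gives the following.

\begin{lemma}
\label{decomposition}
For every compact $3$-manifold $M$, the group $\pi_1(M)$ is the fundamental group of a finite graph of groups with edge groups of order at most two. Each vertex group is infinite cyclic, or is $\pi_1(W)$ for a block $W$. In the latter case $\pi_1(W^+)=\pi_1(W)\cap\pi_1(M^+)$.
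\end{lemma}

\begin{construction}
\label{capping}
Let $W$ be a compact $3$-manifold whose boundary contains a projective plane and no sphere. The boundary spheres of $W^+$ are the preimages of the projective planes in $\partial W$, and the deck involution acts antipodally on each of them. Attach a ball to each sphere and extend the involution over it by $x\mapsto -x$.

The result is an orientable manifold $N$ without boundary spheres, with $\pi_1(N)=\pi_1(W^+)$. It carries an orientation-reversing involution $\tau$ whose fixed points are the centres of the added balls. We call $(N,\tau)$ the \emph{capped cover} of $W$.
\end{construction}

\begin{lemma}
\label{pi2}
If $W$ is a block with a projective plane in its boundary, then its capped cover satisfies $\pi_2(N)=0$.
\end{lemma}

\begin{proof}
Let $R\subset\pi_2(W)$ be the $\pi_1(W)$-submodule generated by the projective planes in $\partial W$. The universal cover of $N$ is that of $W$ with all boundary spheres capped off, so $\pi_2(N)\cong\pi_2(W)/R$. If $R\neq\pi_2(W)$, then the projective plane theorem \cite[Theorem 1.1]{Ep} gives an embedded sphere or two-sided projective plane in $W$ whose class is not in $R$. But in a block, spheres bound balls and two-sided projective planes are boundary parallel.
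\end{proof}

\begin{remark}
\label{euler}
Let $\iota$ be the hyperelliptic involution of a closed surface $F$ of genus $g\geq2$. The map $(x,t)\mapsto(\iota(x),-t)$ makes $F\times[-1,1]$ the capped cover of a manifold $W$. Then $\pi_1(W)$ is the group of the orbifold $\Sph^2(2,\dots,2)$ with $2g+2$ cone points, so $H_1(W)$ is finite. Yet a Fuchsian action gives $\pi_1(W)$ a circular ordering whose Euler class has infinite order. So the required cover cannot in general be read off from a given circular ordering, as it is in the proof of Theorem \ref{old}.
\end{remark}

\subsection{Counting fixed points}

Let $\sigma$ be an orientation-reversing involution of a closed orientable $3$-manifold $Y$, with finitely many fixed points. At each of them the derivative is $-I$, so the index is $+1$. By Poincar\'e duality, the traces of $\sigma$ on $H_1(Y;\Q)$ and $H_2(Y;\Q)$ are opposite. The Lefschetz formula therefore reads
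\begin{equation}
\label{lefschetz}
|\Fix(\sigma)|=2-2\tr\bigl(\sigma_*\,|\,H_1(Y;\Q)\bigr).
\end{equation}

The next proposition is in the spirit of \cite{He2, He3}, and its use of the linking form is classical; compare \cite{Ka}. We need a cover that is cyclic and compatible with the involution, so we give the proof.

\begin{proposition}
\label{count}
Let $\tau$ be an orientation-reversing involution of a rational homology sphere $N$ with finitely many fixed points, and let $p$ be a prime dividing $|H_1(N)|$. Then there are a $p$-fold cyclic cover $N'\to N$ and an involution $\tau'$ of $N'$ lifting $\tau$ such that:
\begin{enumerate}
\item $\tau'$ commutes with the deck group;
\item $\tau'$ fixes every point lying over $\Fix(\tau)$;
\item $b_1(N')\geq p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lefschetz}, $\tau$ has exactly two fixed points $x_0$ and $x_1$.

We first find a surjection $\theta:H_1(N)\to\Z/p\Z$ with $\theta\circ\tau_*=\theta$. For $p=2$, any involution of the nonzero vector space $\Hom(H_1(N),\Z/2\Z)$ fixes a nonzero vector. For $p$ odd, split the $p$-primary part $A$ of $H_1(N)$ into eigenspaces $A^+\oplus A^-$ for $\tau_*$. The linking form $\ell$ is nonsingular on $A$ and satisfies $\ell(\tau_*a,\tau_*b)=-\ell(a,b)$. It therefore vanishes on $A^-\times A^-$, and so $A^+\neq0$. Let $\theta$ be the projection onto $A^+$ followed by a surjection onto $\Z/p\Z$.

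Let $N'$ be the cover determined by $\theta$, and let $\tau'$ be the lift of $\tau$ fixing a chosen point over $x_0$. Its square is a deck transformation with a fixed point, so $\tau'$ is an involution. It commutes with the deck group because $\theta\circ\tau_*=\theta$. Hence it fixes the whole fibre over $x_0$, and it acts on the fibre over $x_1$ as an element $d\in\Z/p\Z$ with $2d=0$. If $p$ is odd, then $d=0$.

Suppose that $p=2$ and $d\neq0$. Remove small invariant open balls about $x_0$ and $x_1$ from $N$ and divide by $\tau$. This gives a compact manifold $W$ bounded by projective planes $P_0$ and $P_1$. Remove the preimages of these balls from $N'$ and divide by $\tau'$. This gives a double cover of $W$ which is trivial over $P_0$ and nontrivial over $P_1$. Its class $u\in H^1(W;\Z/2\Z)$ satisfies
\[
\langle u^2,[P_0]\rangle=0,\qquad \langle u^2,[P_1]\rangle=1.
\]
This is impossible, as $[P_0]+[P_1]=0$ in $H_2(W;\Z/2\Z)$.

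Thus $d=0$ in all cases, and $\tau'$ has exactly $2p$ fixed points. By \eqref{lefschetz}, its trace on $H_1(N';\Q)$ is $1-p$. Its eigenvalues are $\pm1$, so $b_1(N')\geq p-1$.
\end{proof}

\begin{proposition}
\label{blocks}
Let $W$ and $(N,\tau)$ be as in Construction \ref{capping}, and suppose that $\pi_2(N)=0$.
\begin{enumerate}
\item If $H_1(N)$ is infinite or has even order, then $\pi_1(W)$ has an ordering character of order $2$.
\item If $H_1(N)$ is finite and $p$ is an odd prime dividing its order, then $\pi_1(W)$ has an ordering character of order $2p$.
\item If $H_1(N)=0$ and $\pi_1(N)$ is circularly orderable, then $\pi_1(W)$ has an ordering character of order $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $H_1(N)$ is infinite, then $\pi_1(W^+)=\pi_1(N)$ is left-orderable by Theorem \ref{BRW}(1). In case (3), $N$ has no nontrivial cyclic covers, so $\pi_1(N)$ is left-orderable by Theorem \ref{old}. In both situations we use the orientation character.

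Now suppose that $H_1(N)$ is finite, and let $p$ be a prime dividing its order. By Theorem \ref{BRW}(2), $N$ is a rational homology sphere. Take $N'$ and $\tau'$ from Proposition \ref{count}, and let $W'\subset N'$ be the preimage of $W^+$. The deck group and $\tau'$ generate a group $\Z/p\Z\times\Z/2\Z$, which acts freely on $W'$ with quotient $W$.

If $p$ is odd, this group is cyclic of order $2p$. Moreover $\pi_1(W')=\pi_1(N')$ is left-orderable, since $\pi_2(N')=0$ and $b_1(N')>0$. This proves (2).

If $p=2$, let $\sigma$ be the composition of $\tau'$ with the deck involution. A fixed point of $\sigma$ would lie over $\Fix(\tau)$, where $\tau'$ acts trivially and the deck involution acts freely. So $\sigma$ acts freely on $N'$. The quotient $Y=N'/\sigma$ is a closed nonorientable manifold with $\pi_2(Y)=0$, and $\pi_1(Y)$ is left-orderable by Theorem \ref{BRW}. Finally, $W'/\sigma$ is a double cover of $W$, and it is obtained from $Y$ by removing open balls. This completes the proof of (1).
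\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{facts}(1) gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) follows by restriction. Assume (2).

First let $M$ be compact. By Lemma \ref{decomposition} and Proposition \ref{graph}, it suffices to find an ordering character of $\pi_1(W)$ for each block $W$ of $M$. The group $\pi_1(W^+)$ is circularly orderable, being a subgroup of $\pi_1(M^+)$. There are three cases.
\begin{itemize}
\item If $W$ is $\PP^2$-irreducible and orientable, apply Theorem \ref{old}.
\item If $W$ is $\PP^2$-irreducible and nonorientable, then $\pi_1(W)$ is left-orderable by Theorem \ref{BRW}.
\item If $\partial W$ contains a projective plane, then $\pi_2(N)=0$ by Lemma \ref{pi2}, and one of the three parts of Proposition \ref{blocks} applies.
\end{itemize}

Now let $M$ be arbitrary, and let $H\le\pi_1(M)$ be finitely generated. By Scott's core theorem \cite{Sc}, the cover of $M$ corresponding to $H$ contains a compact $3$-manifold $C$ whose inclusion induces an isomorphism $\pi_1(C)\cong H$. This identifies $\pi_1(C^+)$ with $H\cap\pi_1(M^+)$, which is circularly orderable. By the compact case, $H$ has an ordering character. Proposition \ref{local}(1) now gives (3).

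Finitely generated subgroups of $\Q/\Z$ are finite cyclic, so the last assertion follows from Proposition \ref{local}(2).
\end{proof}

\begin{remark}
\label{sharp}
Let $M$ be an infinite connected sum of the lens spaces $L(n,1)$, $n\geq2$. Then $\pi_1(M)$ has an ordering character by Proposition \ref{graph}. Any such character is injective on every finite subgroup, so its image is all of $\Q/\Z$.

Next, let $\Delta$ be the $(2,3,7)$ triangle group in $\mathrm{PSL}(2,\R)$. Then $\Delta\times\Z$ is the fundamental group of a closed orientable $3$-orbifold, and it is circularly orderable. Since $\Delta$ is perfect, the kernel of every character contains torsion. So Theorem \ref{main} does not extend to orbifolds.
\end{remark}

\section{Toroidal manifolds}
\label{tori}

The proof of Theorem \ref{toroidal} uses two results from the literature. The device of correcting translation numbers by a homomorphism to $\Z$ is from \cite{BGH}, and the way the orderings are matched follows the slope detection method of \cite{BC}. Write $\Homeo_\Z(\R)$ for the group of increasing homeomorphisms of $\R$ that commute with integer translations.

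\begin{theorem}[{\cite[Theorem 1.5]{BGH}}]
\label{circle}
Let $X\not\cong\Sph^1\times\mathbb{D}^2$ be an irreducible rational homology solid torus whose longitude $\lambda$ is null-homologous in $X$, and let $g$ be its genus. There is a homomorphism $\rho:\pi_1(X)\to\Homeo_+(\Sph^1)$ such that $\rho(\pi_1(\partial X))$ has a fixed point. For any lift $\widetilde\rho:\pi_1(X)\to\Homeo_\Z(\R)$ of $\rho$, the translation number of $\widetilde\rho(\lambda)$ is $\pm(2g-1)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{BG}}]
\label{amalgam}
Let $\Gamma=\Gamma_1*_\Lambda\Gamma_2$. Suppose that each $\Gamma_i$ has a nonempty family of left-orderings which is invariant under conjugation by $\Gamma_i$, and that the two families restrict to the same set of orderings of $\Lambda$. Then $\Gamma$ is left-orderable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{toroidal}]
Call the manifold $M$ and the torus $T$. By Theorem \ref{BRW} we may assume that $b_1(M)=0$. Then $T$ separates $M$ into irreducible rational homology solid tori $M_1$ and $M_2$. Neither is a solid torus, and their rational longitudes $\lambda_1,\lambda_2\in\pi_1(T)$ are linearly independent. Put $G=\pi_1(M)$ and $G_i=\pi_1(M_i)$, and choose surjections $h_i:G_i\to\Z$. Each $G_i$ is left-orderable by Theorem \ref{BRW}. We write $\pi_1(T)$ additively.

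\medskip
\noindent\textbf{Case 1.} \emph{Both $H_1(M_1,T)$ and $H_1(M_2,T)$ are nonzero.}

Each $G_i$ then has a character of some order $d_i\geq2$ that vanishes on $\pi_1(T)$. Together these define a character of $G$, of order $d$, say. In the corresponding cover, the preimage of $T$ has $d$ components and the preimage of $M_i$ has $d/d_i$ components. The dual graph has $d$ edges and $d/d_1+d/d_2\leq d$ vertices, so it contains a cycle. The cover therefore has positive first Betti number, and its group is left-orderable.

\medskip
\noindent\textbf{Case 2.} \emph{One of these groups vanishes, say $H_1(M_1,T)=0$.}

By duality $H^2(M_1)=0$, so $H_1(M_1)\cong\Z$ and $\lambda_1$ is null-homologous in $M_1$. Choose a basis $\mu,\lambda_1$ of $\pi_1(T)$ with $h_1(\mu)=1$. After changing the sign of $\lambda_2$ if necessary, we have $\lambda_2=p\mu+q\lambda_1$ with $p\geq1$.

The character $h_1/p \bmod \Z$ of $G_1$ vanishes on $\lambda_2$, and hence on the kernel of $H_1(T)\to H_1(M_2)$. As $\Q/\Z$ is divisible, its restriction to $\pi_1(T)$ extends over $G_2$. We obtain a character $\chi$ of $G$, and we will show that $K=\ker\chi$ is left-orderable.

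Put $K_i=K\cap G_i$ and $L=K\cap\pi_1(T)$, so that $L$ has basis $\lambda_1,\lambda_2$. Let $\mathcal{O}$ consist of the four orderings of $L$ in which the sign of $a\lambda_1+b\lambda_2$, for $a\neq0$, depends only on the sign of $a$. They correspond to the four choices of signs for $\lambda_1$ and $\lambda_2$. For $i=1,2$ we construct a family $\mathcal{N}_i$ of left-orderings of $K_i$ which is invariant under conjugation by $G_i$, and whose set of restrictions to $L$ is exactly $\mathcal{O}$.

Let $\mathcal{N}_2$ consist of all lexicographic orderings built from an ordering of $h_2(K_2)$ and a left-ordering of $K_2\cap\ker h_2$. This family is $G_2$-invariant. We have $h_2(\lambda_2)=0\neq h_2(\lambda_1)$, and either of the two orderings can be reversed independently of the other. So the set of restrictions is $\mathcal{O}$.

To define $\mathcal{N}_1$, take $\rho$ from Theorem \ref{circle} with $X=M_1$. Since $M_1$ is aspherical and $H^2(M_1)=0$, there is a lift $\widetilde\rho$. Let $x_0\in\R$ lie over a fixed point of $\rho(\pi_1(T))$. Then $\widetilde\rho(\lambda_i)(x_0)=x_0+n_i$ for integers $n_i$, and $n_1\neq0$. For $k\in K_1$ the number $h_1(k)/p$ is an integer, so
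\[
\sigma(k)(x)=\widetilde\rho(k)(x)-n_2\,h_1(k)/p
\]
defines a homomorphism $\sigma:K_1\to\Homeo_\Z(\R)$. For $g\in G_1$, $k\in K_1$ and $a,b\in\Z$, it satisfies
\begin{equation}
\label{twist}
\sigma(gkg^{-1})=\widetilde\rho(g)\sigma(k)\widetilde\rho(g)^{-1},
\qquad
\sigma(a\lambda_1+b\lambda_2)(x_0)=x_0+an_1.
\end{equation}

Choose a point $x\in\R$, a sign $\epsilon=\pm1$, and a left-ordering of the stabilizer $S_x\le K_1$ of $x$ under $\sigma$. Declare $k\in K_1$ to be positive if $\epsilon(\sigma(k)(x)-x)>0$, or if $k$ is a positive element of $S_x$. Let $\mathcal{N}_1$ be the set of all left-orderings obtained in this way. It is $G_1$-invariant by the first equation of \eqref{twist}.

By the second equation, $\sigma(a\lambda_1+b\lambda_2)$ has translation number $an_1$. When $a\neq0$, it therefore moves every point of $\R$ in the direction given by the sign of $an_1$. So every member of $\mathcal{N}_1$ restricts to a member of $\mathcal{O}$. For $x=x_0$ we have $\lambda_2\in S_x$, so changing $\epsilon$ and reversing the ordering of $S_x$ produces all four members of $\mathcal{O}$.

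It remains to glue. Consider the central extension
\[
\Gamma=\{(g,t)\in G\times\Q \mid \chi(g)=t+\Z\}
\]
of $G$, and let $\Gamma_i$ and $\Lambda$ be the preimages of $G_i$ and $\pi_1(T)$. The action of $\Gamma$ on the Bass--Serre tree of $G$ shows that $\Gamma=\Gamma_1*_\Lambda\Gamma_2$. Extend each member of $\mathcal{N}_i$ to $\Gamma_i$ by declaring $(g,t)$ to be positive if $t>0$, or if $t=0$ and $g\in K_i$ is positive. The extended family is invariant under conjugation by $\Gamma_i$. For both values of $i$, its restrictions to $\Lambda$ are the corresponding extensions of the four members of $\mathcal{O}$. By Theorem \ref{amalgam}, $\Gamma$ is left-orderable, and hence so is its subgroup $K\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
By Theorem \ref{main} we may assume that $M$ is orientable, and we may cap off its boundary spheres. By Theorem \ref{main} and Proposition \ref{graph}, $\pi_1(M)$ is circularly orderable if and only if the group of every prime summand is. A prime summand with positive first Betti number has left-orderable group.

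Every other summand is an irreducible rational homology sphere. By geometrization it is toroidal, Seifert fibred with infinite group, spherical or hyperbolic. In the first two cases its group is circularly orderable, by Theorem \ref{toroidal} and \cite[Theorem 1.2(1)]{BaC} respectively. The last two cases are described by Proposition \ref{facts}(2) and Theorem \ref{old}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonor}]
Suppose that $M$ contains such a $W$. The boundary of $W$ is $\pi_1$-injective in $M$, and hence so is $W$. The capped cover of $W$ has no nontrivial cyclic covers, so its group is not circularly orderable by Theorem \ref{old}. Therefore $\pi_1(M)$ is not circularly orderable.

Conversely, suppose that $\pi_1(M)$ is not circularly orderable. By Theorem \ref{BRW}, $M$ is not $\PP^2$-irreducible. Since $M$ is irreducible, it is cut into blocks by projective planes alone, and every block has a projective plane in its boundary. By Proposition \ref{graph}, the group of some block $W$ has no ordering character. Removing a collar, we may regard $W$ as a submanifold of $M$.

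By Lemma \ref{pi2} and Proposition \ref{blocks}, the capped cover $N$ of $W$ is an irreducible integer homology sphere whose group is not circularly orderable, and so not left-orderable. By \eqref{lefschetz}, $\partial W$ consists of exactly two projective planes. A compact nonorientable $3$-manifold with finite fundamental group has fundamental group $\Z/2\Z$ (see \cite{Ep} or \cite[Chapter 9]{He1}), so $\pi_1(N)$ is infinite. Corollary \ref{classification} now shows that $N$ is hyperbolic.
\end{proof}

\section{Involutions and cyclic branched covers}
\label{applications}

The circular orderability version of the L-space conjecture \cite[Conjecture 3.4]{BaC} concerns an irreducible rational homology sphere $N$ that is not a lens space. It asserts that three conditions are equivalent: $\pi_1(N)$ is circularly orderable; some finite cyclic cover carries a coorientable taut foliation; some finite cyclic cover is not an L-space.

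\begin{corollary}
\label{circularL}
Let $N\not\cong\PP^3$ be an irreducible rational homology sphere with $H_1(N)\neq0$ that admits an orientation-reversing involution $\tau$. Then $N$ has a cyclic cover of prime degree with positive first Betti number. Consequently all three conditions above hold for $N$.
\end{corollary}

\begin{proof}
If $\Fix(\tau)$ is finite, the cover is given by Proposition \ref{count}. Otherwise $\Fix(\tau)$ contains a closed connected surface $S$. Recall that the double of a compact orientable $3$-manifold $X$ retracts onto $X$, and that $b_1(X)$ is at least the genus of $\partial X$.

If $S$ were two-sided, it would separate $N$, and $\tau$ would exhibit $N$ as the double of one side. Then $S$ would be a sphere, and irreducibility would give $N\cong\Sph^3$, contrary to $H_1(N)\ne0$. So $S$ is one-sided. It is not a projective plane, as $N$ is irreducible and $N\not\cong\PP^3$.

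Let $X$ be the exterior of an invariant tubular neighbourhood of $S$, so that $\partial X$ has positive genus. The double cover of $N$ dual to $S$ consists of two copies of $X$, glued by the deck involution of $\partial X\to S$. This involution extends over $X$, as $\tau$. The cover is therefore homeomorphic to the double of $X$, and has positive first Betti number.

In either case the cover is irreducible and is not a rational homology sphere. So it is not an L-space, it carries a coorientable taut foliation \cite{Ga}, and its group is left-orderable.
\end{proof}

Write $\Sigma_n(K)$ for the $n$-fold cyclic branched cover of a knot $K\subset\Sph^3$. Call $K$ \emph{strongly amphichiral} if it is invariant under an orientation-reversing involution of $\Sph^3$ with two fixed points.

\begin{proposition}
\label{branched}
Let $K$ be a prime, strongly amphichiral knot. If $n$ is odd and $H_1(\Sigma_n(K))\neq0$, then $\pi_1(\Sigma_m(K))$ is circularly orderable for every multiple $m$ of $n$. In particular, $\pi_1(\Sigma_m(4_1))$ is circularly orderable whenever $m$ is not a power of $2$.
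\end{proposition}

\begin{proof}
The manifold $\Sigma_n(K)$ is irreducible \cite{Plo}. The deck transformations and the lifts of the involution form a group of order $2n$. Since $n$ is odd, one of the lifts has order two. It reverses orientation and has finitely many fixed points.

Either $b_1(\Sigma_n(K))>0$, or Proposition \ref{count} gives a cyclic cover with positive first Betti number. In both cases $\pi_1(\Sigma_n(K))$ is infinite and circularly orderable. By \cite[Proposition 7.3]{BaC}, it follows that $\pi_1(\Sigma_m(K))$ is circularly orderable whenever $n$ divides $m$.

The figure eight knot is strongly amphichiral. For odd $n$ we have $|H_1(\Sigma_n(4_1))|=L_n^2$, where $L_n$ is the $n$th Lucas number, and this exceeds $1$ when $n\geq3$.
\end{proof}

\begin{remark}
These examples show that the degree $2p$ in Proposition \ref{blocks}(2) cannot be lowered. Let $n\geq5$ be prime, and let $W_n$ be the manifold whose capped cover is $\Sigma_n(4_1)$ with the involution above. The number $L_n$ is odd; let $p$ be its least prime factor.

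The order of any character of $\pi_1(W_n)=\pi_1(\Sigma_n(4_1))\rtimes\Z/2\Z$ divides $2L_n^2$. An ordering character has even order, because the group has $2$-torsion. The only character of order two is the orientation character, whose kernel is not left-orderable \cite{DPT}. So the least degree of a cyclic cover of $W_n$ with left-orderable group is exactly $2p$. The numbers $L_n$ for distinct odd primes $n$ are coprime, so these degrees are unbounded.
\end{remark}

By Theorem \ref{nonor}, a positive answer to the following question would show that every compact, irreducible, nonorientable $3$-manifold has circularly orderable fundamental group.

\begin{question}
\label{zhs}
Does every hyperbolic integer homology sphere with an orientation-reversing involution have left-orderable fundamental group?
\end{question}

A negative answer would refute either the L-space conjecture, or the conjecture of Ozsv\'ath and Szab\'o that no irreducible integer homology sphere with infinite fundamental group is an L-space. Our method does not apply here, since these manifolds have no cyclic covers in which to count fixed points. Proposition \ref{branched} also leaves the following open.

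\begin{question}
Is $\pi_1(\Sigma_{2^k}(4_1))$ circularly orderable for $k\geq2$?
\end{question}

\end{document}
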